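\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{The sheaf cohomology of the restricted Grassmannian}
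\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The restricted Grassmannian $\Gr_p$ of a polarized Hilbert space is a complex manifold modelled on the Schatten class of exponent $p$, $1\le p\le\infty$. We compute $H^q(\Gr_p,\co)$ for all $p$ and $q$, in terms of entire differential forms on the model space, and deduce the Picard group. For the trace class all higher groups vanish and the Hodge decomposition holds. For $p>1$, in particular on the Grassmannians of Pressley--Segal and Segal--Wilson, all higher groups are infinite dimensional. Line bundles of negative degree have no cohomology. The Bott--Borel--Weil vanishing theorem fails for the dual determinant bundle on $\Gr_2$, and we derive this from the existence of entangled states with positive partial transpose.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=H_+\oplus H_-$ be the orthogonal sum of two separable infinite dimensional Hilbert spaces, with projections $\pi_\pm$. For $1\le p<\infty$ let $\ci_p$ be the Schatten ideal, and let $\ci_\infty$ be the ideal of compact operators. The restricted Grassmannian $\Gr_p$ consists of the closed subspaces $W\subset H$ such that $\pi_+|_W:W\to H_+$ is Fredholm of index $0$ and $\pi_-|_W\in\ci_p$. It is a connected complex manifold modelled on $Z_p=\ci_p(H_+,H_-)$. The case $p=2$ underlies the representation theory of loop groups \cite{ps}. The case $p=\infty$ occurs in the theory of the KdV equation \cite{sw}, and intermediate exponents in higher dimensional current algebra \cite{mr}. We are concerned with the higher sheaf cohomology of $\Gr_p$.

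On a finite dimensional Grassmannian every line bundle is a power of the determinant bundle $\Det$. By Bott's theorem \cite{bo}, the nonnegative powers of $\Det^*$ have no higher cohomology. There are algebraic analogues in infinite dimensions: see \cite{pl} for the Picard group of the Sato Grassmannian, and \cite{nrw,dpw} for Bott's theorem on direct limits of flag manifolds. On Banach flag manifolds the known theory concerns spaces of sections \cite{ps,hh,mns}. For projective spaces Lempert \cite{l1,l2} proved the vanishing of higher cohomology as well. To our knowledge none of the groups $H^q(\Gr_p,\co)$, $q\ge1$, has been determined in the literature. We determine all of them, and thereby decide whether Bott's vanishing theorem survives the passage from the direct limit to its completions.

Let $\Alt^j$ be the Banach space of bounded alternating $j$-linear forms on the trace class $Z_1$, and let $\fA_p^j$ be the space of holomorphic maps $Z_p\to\Alt^j$. Differentiation in the directions of $Z_1\subset Z_p$,
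$$
d\omega(z)(w_0,\dots,w_j)=\sum_i(-1)^i(\partial_{w_i}\omega)(z)(w_0,\dots,\widehat{w_i},\dots,w_j),
$$
makes $\fA_p^\bullet$ a complex. Denote its cohomology by $\fH_p^\bullet$.

\begin{thm}\label{main}
For $1\le p\le\infty$ and $q\ge0$ there is a natural isomorphism
$$H^q(\Gr_p,\co)\simeq\fH_p^q.$$
For every $q\ge1$ this space is zero if $p=1$ and infinite dimensional if $p>1$.
\end{thm}

For example, $\fH_p^1$ is the space of entire functions on $Z_1$ whose differential extends to a holomorphic map $Z_p\to Z_1^*$, modulo the functions that themselves extend holomorphically to $Z_p$.

The subspaces $W$ with $W\cap H_-\ne0$ form a divisor $\Theta$, and we write $\co(k)=\co(k\Theta)$. On $\Gr_2$ the bundle $\co(1)$ is $\Det^*$. Let $\delta$ be the automorphism of $\Gr_p$ induced by the operator $\pi_++\frac12\pi_-$.

\begin{cor}\label{pic}
$\Pic(\Gr_p)\simeq\bz\oplus\fH_p^1$, where $\bz$ is generated by $\co(1)$. The elements fixed by $\delta$ are exactly the bundles $\co(k)$.
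\end{cor}

We call the $\bz$-component of a line bundle its degree. Line bundles of negative degree behave as the direct limit theory predicts. The bundle $\Det^*$, whose sections carry the basic representation of the restricted unitary group, does not.

\begin{thm}\label{det}
\textup{(a)} If $\Lambda\in\Pic(\Gr_p)$ has negative degree, then $H^q(\Gr_p,\Lambda)=0$ for all $q\ge0$.

\textup{(b)} $H^1(\Gr_2,\Det^*)$ is infinite dimensional.
\end{thm}

We do not determine the cohomology of the remaining line bundles.

Section \ref{pre} collects facts on projective bundles and exhibits $\Gr_p$ as a quotient of $\Gr_1\times Z_p$. In Section \ref{trace} we sweep out $\Gr_1$ by projective spaces and prove a vanishing theorem with parameters. Theorem \ref{main} and its corollary follow in Section \ref{iso}, and Theorem \ref{det} is proved in Section \ref{bundles}. Playing two fibrations of a flag manifold against each other is the classical method of \cite{bo,de}. Computing cohomology from a relative de Rham complex is familiar from \cite{bu,egw}.

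\section{Preliminaries}\label{pre}

All manifolds below are metrizable and modelled on Banach spaces with a Schauder basis; the spaces $Z_p$ have one. The letter $S$ denotes a nonempty convex open subset of such a space, possibly a point. The letter $E$ denotes an arbitrary Banach space, and $\co^E$ the sheaf of holomorphic $E$-valued functions. We identify a holomorphic Banach bundle with its sheaf of sections and omit pull-backs from the notation. A sheaf is called \emph{null} if all its cohomology groups, including $H^0$, vanish.

The following theorem of Patyi \cite{p1,p2} extends that of Lempert \cite{l2}. In \cite{p1} it is derived from plurisubharmonic domination, which is established in \cite{p2}.

\begin{thm}\label{B}
If $U$ is a pseudoconvex open subset of a Banach space with a Schauder basis, then $H^q(U,\co^E)=0$ for $q\ge1$.
\end{thm}

We also use the homotopy invariance of sheaf cohomology \cite{br}. If $\cf$ is a sheaf on $M$ and $T$ is contractible, then
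\begin{equation}\label{homotopy}
H^q(M\times T,\mathrm{pr}_M^{-1}\cf)\simeq H^q(M,\cf).
\end{equation}

Call a closed set $N\subset M$ \emph{thin} if there are closed sets $\emptyset=N_0\subset\dots\subset N_r=N$ with the following property. For every $m$, each point of $N_i\setminus N_{i-1}$ has a chart with values in a product $\bc^m\times V$, in which $N_i$ is contained in $0\times V$.

\begin{lem}\label{thin}
If $N\subset M$ is thin and $\ce\to M$ is a holomorphic Banach bundle, then $H^q(M,\ce)\simeq H^q(M\setminus N,\ce)$ for all $q$.
\end{lem}
\begin{proof}
Removing the $N_i$ one after another, we may assume $r=1$. It suffices to show that the local cohomology sheaves $\mathcal H^q_N(\ce)$ vanish. Work in a chart as above, with $\ce=\co^E$ and $m\ge2$, and put $N'=0\times V$.

Let $\Delta\subset\bc^m$ be a polydisc about $0$, and let $S\subset V$. By Theorem \ref{B}, the cohomology of $(\Delta\setminus0)\times S$ is computed by the alternating \v Cech complex of the covering $\{z_i\ne0\}$, $1\le i\le m$. Split this complex according to the set of variables having negative exponent in the Laurent expansion. The empty set contributes $\co(\Delta\times S,E)$ in degree $0$. The full set contributes only in degree $m-1$, and the other summands are exact. Hence $\mathcal H^q_{N'}(\ce)=0$ for $q<m$.

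Since $N\subset N'$, there is a spectral sequence $\mathcal H^i_N(\mathcal H^j_{N'}(\ce))\Rightarrow\mathcal H^{i+j}_N(\ce)$. Thus $\mathcal H_N^q(\ce)=0$ for $q<m$, and $m$ is arbitrary.
\end{proof}

\begin{prop}\label{proj}
Let $\cv\to M$ be a holomorphic bundle with fiber a separable infinite dimensional Hilbert space $V$. Let $\tau\subset\cv$ be the tautological line bundle on $\bp\cv$, and $\ce\to M$ a holomorphic Banach bundle. Then
$$
H^q(\bp\cv,\ce\otimes\tau^k)\simeq
\begin{cases}
0,&k>0,\\
H^q(M,\ce),&k=0,\\
H^q(M,\Hom(\cv,\ce)),&k=-1.
\end{cases}
$$
Moreover, every holomorphic line bundle on $\bp V\times S$ is a power of $\tau$.
\end{prop}
\begin{proof}
Consider the $\bc^*$-bundle $\rho:(V\setminus0)\times S\to\bp V\times S$. By Theorem \ref{B} the higher direct images of $\co^E$ vanish. Taking a Fourier coefficient along the fibers shows that $E\otimes\tau^k$ is a direct summand of $\rho_*\co^E$. By Lemma \ref{thin}, $H^q(\bp V\times S,E\otimes\tau^k)$ is therefore a summand of $H^q(V\times S,\co^E)$, and vanishes for $q\ge1$.

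For $q=0$ we obtain the holomorphic maps $V\times S\to E$ that are homogeneous of degree $-k$ in the first variable. In the three cases these form the spaces $0$, $\co(S,E)$ and $\co(S,\Hom(V,E))$. The Leray spectral sequence of $\bp\cv\to M$ now gives the first claim. The second follows from the exponential sequence, because $H^1(\bp V\times S,\co)=0$ and $c_1(\tau)$ generates $H^2(\bp V\times S,\bz)$.
\end{proof}

We turn to $\Gr_p$. A chart about $W_0$ consists of the graphs of operators $y\in\ci_p(W_0,W_0^\perp)$. Fix an isomorphism $w_0:H_+\to W_0$. Then $w=(1+y)w_0$ is a frame of the graph, and we put $w_\pm=\pi_\pm w$. Choose $f$ of finite rank so that $w_++f$ is invertible near $W_0$. A local equation of $\Theta$ is
$$\det\big(1-f(w_++f)^{-1}\big)=0,$$
and other choices of $w$ and $f$ multiply it by a unit.

Let $\cw$ be the tautological bundle and $\cq=H/\cw$. A \emph{line} in $\Gr_p$ is a set $\{W:W'\subset W\subset W''\}$ with $\dim W''/W=\dim W/W'=1$. The lines form a connected family, and $\co(1)$ has degree one on each.

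Let $\Gr_p'$ be defined like $\Gr_p$, but with index $-1$, and let $\cw'$, $\cq'$ be its tautological bundles. The flag manifold
$$Y=\{(W',W)\in\Gr_p'\times\Gr_p:W'\subset W\}$$
is a projective bundle in two ways:
\begin{equation}\label{flag}
\Gr_p\longleftarrow\bp\cw^*=Y=\bp\cq'\longrightarrow\Gr_p'.
\end{equation}
Put $\cl=\cw/\cw'$. The tautological line bundle is $\cl^*$ for the left projection and $\cl$ for the right one.

For $z\in Z_p$ let $n_z=1+z\pi_+\in GL(H)$. Then $n_zn_{z'}=n_{z+z'}$.

\begin{prop}\label{quot}
The map $\mu:\Gr_1\times Z_p\to\Gr_p$, $\mu(W,z)=n_zW$, is a holomorphic principal $Z_1$-bundle for the action $(W,z)\cdot x=(n_{-x}W,z+x)$.
\end{prop}
\begin{proof}
The map is holomorphic and constant on orbits. Suppose $n_zW=n_{z'}W'$. Then $(z-z')\pi_+|_W$ is of trace class, and since $\pi_+|_W$ is Fredholm, $z-z'\in Z_1$. So the fibers are free orbits.

For $V$ near a given point of $\Gr_p$, take $w=w(V)$ and $f$ as above, and put $\zeta(V)=w_-(w_++f)^{-1}\in Z_p$. The subspace $n_{-\zeta(V)}V$ is the range of
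$$\big(1-f(w_++f)^{-1},\ \zeta(V)f(w_++f)^{-1}\big):H_+\to H_+\oplus H_-.$$
This differs from the inclusion by an operator that depends holomorphically on $V$ in the trace norm. Thus $V\mapsto(n_{-\zeta(V)}V,\zeta(V))$ is a local holomorphic section of $\mu$.

It remains to see that the fiber coordinate $z-\zeta(n_zW)$ is holomorphic with values in $Z_1$. The operator $u=n_{-z}w(n_zW)$ is a frame of $W$. It differs from a standard frame by a holomorphic map into $GL(H_+)$, so $u_-$ is holomorphic in the trace norm. Finally,
$$z-\zeta(n_zW)=(zf-u_-)(u_++f)^{-1}.\qedhere$$
\end{proof}

A partition of unity shows that $\mu$ is topologically trivial. Hence the inclusion $\Gr_1\to\Gr_p$ is a homotopy equivalence, and by (\ref{homotopy}), for every sheaf $\cf$,
\begin{equation}\label{pull}
H^q(\Gr_p,\cf)\simeq H^q(\Gr_1\times Z_p,\mu^{-1}\cf).
\end{equation}

Fix orthonormal bases of $H_\pm$, and let $F_\pm^m$ be the span of the first $m$ vectors. The $W\in\Gr_1$ with $H_+\ominus F_+^m\subset W\subset H_+\oplus F_-^m$ form a copy $G_m$ of the Grassmannian of $m$-planes in $\bc^{2m}$. It is a standard consequence of Palais' theorem \cite{pa} that $\varinjlim G_m=BU\to\Gr_1$ is a homotopy equivalence; compare \cite[Chapters 6, 7]{ps}. Thus $\Gr_p$ has no odd cohomology, and
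\begin{equation}\label{top}
H^{2j}(\Gr_p,\bz)\simeq H^{2j}(G_m,\bz),\qquad m\ge j.
\end{equation}

\section{The trace class Grassmannian}\label{trace}

In this section $X=\Gr_1$. We first express the cohomology of certain tensor bundles through that of $\co^E$, and then apply the result to the de Rham complex.

For Hilbert bundles $\cv_1,\dots,\cv_r$, let $[\cv_1,\dots,\cv_r]$ be the bundle of bounded multilinear maps $\cv_1\times\dots\times\cv_r\to E$. An exponent inside the brackets indicates repetition. A locally split exact sequence in one argument induces a locally split exact sequence of such bundles.

\begin{prop}\label{mixed}
On $X\times S$ the bundle $[(\cw^*)^a,\cw^b]$ is null if $a>b$, and
$$H^q\big(X\times S,[(\cw^*)^a,\cw^a]\big)\simeq H^q(X\times S,\co^E)^{\oplus a!}.$$
\end{prop}
\begin{proof}
Every space in the proof is to be multiplied by $S$. We suppress this factor.

First let $b=0<a$. By Proposition \ref{proj} for the left projection in (\ref{flag}), $[(\cw^*)^a]$ has the same cohomology as $[(\cw^*)^{a-1}]\otimes\cl$ on $Y$. The sequence $0\to\cl^*\to\cw^*\to\cw'^*\to0$ gives the latter bundle a finite filtration with quotients
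$$[(\cw'^*)^{a-1-s}]\otimes\cl^{1+s},\qquad s\ge0.$$
These are null, by Proposition \ref{proj} for the right projection. This settles the case $b=0$, for all $S$ and $E$.

Now let $a\ge b\ge1$. Let $P$ be the $b$-fold fiber product of $\bp\cw$ over $X$, with tautological line bundles $\ell_1,\dots,\ell_b$, and put $\mathcal N=(\ell_1\otimes\dots\otimes\ell_b)^*$. Applying Proposition \ref{proj} $b$ times, we get
\begin{equation}\label{onP}
H^q\big(X,[(\cw^*)^a,\cw^b]\big)\simeq H^q\big(P,[(\cw^*)^a]\otimes\mathcal N\big).
\end{equation}

Let $P^\circ\subset P$ be the set where the $\ell_i$ are linearly independent. Its complement is thin, as we see by filtering it by $r=\dim\sum\ell_i$. Indeed, consider a point at which, say, $\ell_1,\dots,\ell_r$ are independent and span the other lines. Locally $\cw=\bc^r\oplus V$, and $\ell_1+\dots+\ell_r$ is the graph of a linear map $g:\bc^r\to V$. Let $(x,y)$ be a generator of $\ell_{r+1}$, normalized by a linear condition on $x$. Then $y-gx\in V$ can replace $y$ as a coordinate, and it vanishes on the stratum. By Lemma \ref{thin} we may thus replace $P$ by $P^\circ$ in (\ref{onP}).

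On $P^\circ$ the sum $\cf=\bigoplus\ell_i$ is a subbundle of $\cw$. So $[(\cw^*)^a]\otimes\mathcal N$ contains $E\otimes\cf^{\otimes a}\otimes\mathcal N$, and the quotient has a finite filtration with quotients
\begin{equation}\label{pieces}
\big[((\cw/\cf)^*)^s\big]\otimes\cf^{\otimes(a-s)}\otimes\mathcal N,\qquad s\ge1.
\end{equation}
Let $C$ be the manifold of $b$-tuples of independent lines in $H$, and consider the projection $P^\circ\to C$. Locally on $C$ we can move the tuple to a fixed tuple in $H_+$, with span $F$. This is done by an invertible operator that differs from $1$ by an operator of bounded rank and depends holomorphically on the tuple. It trivializes the projection. The fiber $\{W\in X:F\subset W\}$ is the trace class Grassmannian of $(H_+/F)\oplus H_-$, and $\cw/\cf$ becomes its tautological bundle. The bundles $\cf$ and $\mathcal N$ come from $C$. By the case $b=0$, with a convex chart of $C$ included among the parameters, all direct images of (\ref{pieces}) on $C$ vanish. Hence the bundles (\ref{pieces}) are null.

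Therefore (\ref{onP}) is the cohomology on $P^\circ$ of
$$E\otimes\cf^{\otimes a}\otimes\mathcal N=\bigoplus_\phi\ E\otimes\bigotimes_{i=1}^b\ell_i^{\,|\phi^{-1}(i)|-1},$$
where $\phi$ runs over the maps $\{1,\dots,a\}\to\{1,\dots,b\}$. The summands are defined on all of $P$, so by Lemma \ref{thin} we may compute there. If $\phi$ is not injective, some $\ell_i$ occurs to a positive power, and the summand is null by Proposition \ref{proj}. Injective maps exist only if $a=b$. In that case there are $a!$ of them, and each contributes $H^q(P,\co^E)\simeq H^q(X,\co^E)$.
\end{proof}

\begin{cor}\label{shift}
Let $\ct^j=[(\cw^*)^j,\cq^j]$. Then
$$H^q(X\times S,\ct^j)\simeq H^{q-j}(X\times S,\co^E)^{\oplus j!},$$
the right side being zero if $q<j$.
\end{cor}
\begin{proof}
Apply $0\to\cw\to H\to\cq\to0$ in each of the last $j$ arguments, and form the total complex. This gives an exact sequence
$$0\to\ct^j\to\mathcal C^0\to\dots\to\mathcal C^j\to0,$$
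where $\mathcal C^t$ is a sum of $\binom jt$ copies of $[(\cw^*)^j,\cw^t,H^{j-t}]$. The constant arguments $H$ can be absorbed in the Banach space $E$. So by Proposition \ref{mixed}, $\mathcal C^t$ is null for $t<j$, and $H^q(\ct^j)\simeq H^{q-j}(\mathcal C^j)$ is as claimed.
\end{proof}

By construction these isomorphisms commute with pull-back in $S$, and with multiplication of scalar valued forms by elements of $R=\co(S,E)$. Also
$$H^0(X\times S,\co^E)=R,$$
since a holomorphic function on $X$ is constant on $\bigcup G_m$, which is dense in the chart about $H_+$.

So far the value $p=1$ has played no role. It enters through the tangent space
$$T_WX=\ci_1(W,H/W),$$
which is the projective tensor product of $W^*$ and $H/W$. Thus $\ct^j$ is the bundle of all bounded $j$-linear maps from $TX$ to $E$. The bundle $\Omega^j$ of $E$-valued $j$-forms in the directions of $X$ is a direct summand of $\ct^j$, the projection being alternation.

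\begin{lem}\label{diag}
Let $E=\bc$ and $m\ge j$. Restriction of forms is an isomorphism $H^j(X,\Omega^j)\to H^j(G_m,\Omega^j_{G_m})$.
\end{lem}
\begin{proof}
Let $\kappa\in H^1(X,\Hom(\cq,\cw))=H^1(X,\ct^1)$ be the class of the extension $0\to\cw\to H\to\cq\to0$. For a permutation $\sigma$ of $j$ letters, let $\kappa_\sigma\in H^j(X,\ct^j)$ be the $j$-th cup power of $\kappa$, with its arguments in $\cq$ permuted by $\sigma$.

These classes are linearly independent. To see this, pull the bundles back to the product $(\bp_1)^j\subset G_j$, whose $i$-th factor consists of the lines in the plane of the $i$-th basis vectors of $H_\pm$. Up to trivial summands, $\cw=\bigoplus\cw_i$ and $\cq=\bigoplus\cq_i$ there. Moreover $\kappa=\sum\kappa_i$, where $\kappa_i$ generates $H^1(\bp_1,\co(-2))$ on the $i$-th factor. For each ordering $i_1,\dots,i_j$ of the indices, exactly one $\kappa_\sigma$ has a nonzero component on
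$$\cw_1^*\times\dots\times\cw_j^*\times\cq_{i_1}\times\dots\times\cq_{i_j},$$
namely $\pm\kappa_1\cdots\kappa_j$, and every $\sigma$ occurs in this way.

By Corollary \ref{shift} the $\kappa_\sigma$ form a basis of $H^j(X,\ct^j)$, so their alternations span $H^j(X,\Omega^j)$. A permutation of the $j$ tangent vectors takes $\kappa_\sigma$ to $\pm\kappa_{\sigma'}$, with $\sigma'$ the corresponding conjugate of $\sigma$. Up to sign, the alternation of $\kappa_\sigma$ therefore depends only on the cycle lengths $l_1,l_2,\dots$ of $\sigma$.

On $G_m$ the Atiyah class of $\cw$ is, up to sign, the image of $\kappa$ under the map
$$\Hom(\cq,\cw)\to\Omega^1\otimes\mathrm{End}\,\cw,\qquad c\mapsto(\xi\mapsto c\xi).$$
So by \cite{at} the alternation of $\kappa_\sigma$ restricts to a nonzero multiple of $\prod_i\mathrm{ch}_{l_i}(\cw)$. As $(l_i)$ runs over the partitions of $j$, these products form a basis of $H^j(G_m,\Omega^j_{G_m})=H^{2j}(G_m,\bc)$. A spanning family is thus mapped to a basis.
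\end{proof}

\begin{thm}\label{vanish}
$H^q(\Gr_1\times S,\co^E)=0$ for all $q\ge1$.
\end{thm}
\begin{proof}
By the holomorphic Poincar\'e lemma with parameters, $\Omega^\bullet$ resolves $\mathrm{pr}_S^{-1}\co^E$ on $X\times S$. By (\ref{homotopy}) and Theorem \ref{B}, the direct image of this sheaf on $X$ is the constant sheaf $R$, and its higher direct images vanish. We get a spectral sequence
$$\sE_1^{j,i}=H^i(X\times S,\Omega^j)\ \Rightarrow\ H^{i+j}(X,\bc)\otimes R.$$
By Corollary \ref{shift},
\begin{equation}\label{summand}
\sE_1^{j,i}\text{ is a direct summand of }(\sE_1^{0,i-j})^{\oplus j!}.
\end{equation}
In particular $\sE_1^{j,i}=0$ for $i<j$. Hence the differentials leaving the diagonal $i=j$ vanish, and there are edge maps
$$\varepsilon_j:\sE_1^{j,j}\twoheadrightarrow\sE_\infty^{j,j}\hookrightarrow H^{2j}(X,\bc)\otimes R.$$

If $S$ is a point and $E=\bc$, then $\varepsilon_j$ is bijective. This follows by restricting to $G_m$, in view of Lemma \ref{diag} and (\ref{top}). In general, the remark after Corollary \ref{shift} shows that $\sE_1^{j,j}$ and $\varepsilon_j$ arise from this special case by tensoring with $R$. So $\varepsilon_j$ is always bijective. Consequently the differentials arriving at the diagonal vanish. Since $X$ has no odd cohomology, it also follows that $\sE_\infty$ is concentrated on the diagonal.

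Let $q\ge1$, and assume inductively that $\sE_1^{0,i}=0$ for $0<i<q$. Consider
$$d_r:\sE_r^{0,q}\to\sE_r^{r,q-r+1},\qquad r\ge1.$$
If $q-2r+1\ne0$, the target is zero by (\ref{summand}) and the inductive assumption. Otherwise the target lies on the diagonal. In both cases $d_r=0$. Therefore $\sE_1^{0,q}=\sE_\infty^{0,q}=0$.
\end{proof}

Together with Corollary \ref{shift} this gives the Hodge decomposition.

\begin{cor}
For scalar valued forms, $H^q(\Gr_1,\Omega^j)=0$ if $q\ne j$, and $H^j(\Gr_1,\Omega^j)\simeq H^{2j}(\Gr_1,\bc)$.
\end{cor}

\section{The isomorphism $H^q(\Gr_p,\co)\simeq\fH_p^q$}\label{iso}

We now descend along the principal bundle $\mu$ of Proposition \ref{quot}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega_\mu^j$ be the sheaf on $\Gr_1\times Z_p$ of holomorphic $j$-forms along the fibers of $\mu$. The Poincar\'e lemma gives a resolution
\begin{equation}\label{rel}
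0\to\mu^{-1}\co\to\Omega_\mu^0\xrightarrow{d_\mu}\Omega_\mu^1\xrightarrow{d_\mu}\cdots.
\end{equation}
The action of $Z_1$ trivializes the vertical tangent bundle, so $\Omega^j_\mu\simeq\co^{\Alt^j}$. By Theorem \ref{vanish} these sheaves have no higher cohomology. Their global sections do not depend on the point of $\Gr_1$, and so form the space $\fA_p^j$. The group $Z_1$ is abelian and acts on the second factor by translation. Hence $d_\mu$ induces the differential $d$ of $\fA_p^\bullet$. Now (\ref{pull}) gives $H^q(\Gr_p,\co)\simeq\fH_p^q$. The vanishing for $p=1$ is contained in Theorem \ref{vanish}.

Let $p>1$ and $q\ge1$. The diagonal matrix entries of $w\in Z_1$ satisfy $\sum|w_{ii}|\le\|w\|_1$. So for $I\subset\mathbb N$ the formula
$$\omega_I(w^1,\dots,w^q)=\sum_{i_1<\dots<i_q\text{ in }I}\det\big(w^r_{i_si_s}\big)_{r,s}$$
defines an element of $\Alt^q$. We view it as a constant, hence closed, element of $\fA_p^q$. Let $I_1,I_2,\dots$ be disjoint infinite sets, and suppose that a finite sum $\omega=\sum c_\nu\omega_{I_\nu}$ equals $d\eta$.

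The derivative of $\eta$ at $0$ is a bounded multilinear form $\lambda$ on $Z_p\times Z_1^{q-1}$. Let $e_i$ be the diagonal matrix units, and let $J\subset I_\nu$ have $n$ elements. A combination of the $e_i$, $i\in J$, with unimodular coefficients has norm $n^{1/p}$ in $Z_p$. Hence
$$\sum_{i\in J}|\lambda(e_i,e_{i_2},\dots,e_{i_q})|\le\|\lambda\|\,n^{1/p}.$$
Summing $|\omega(e_{i_1},\dots,e_{i_q})|$ over $J^q$, we obtain
$$|c_\nu|\,n(n-1)\cdots(n-q+1)\le q\|\lambda\|\,n^{q-1+1/p}.$$
Letting $n\to\infty$ gives $c_\nu=0$. So the classes of the $\omega_{I_\nu}$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pic}]
We have $H^1(\Gr_p,\bz)=0$, and by (\ref{top}) restriction to a line identifies $H^2(\Gr_p,\bz)$ with $\bz$. The exponential sequence gives an exact sequence
$$0\to\fH^1_p\to\Pic(\Gr_p)\to\bz,$$
and $k\mapsto\co(k)$ is a right inverse of the last map.

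The automorphism $\delta$ preserves $\Theta$. It lifts through $\mu$ to $(W,z)\mapsto(\delta W,z/2)$, and so acts on $\fA_p^\bullet$ by pull-back under $z\mapsto z/2$. Suppose that the class of $\omega\in\fA_p^1$ is fixed, say $\omega-\delta^*\omega=dg$ with $g(0)=0$. The series $\sum_{n\ge0}g(2^{-n}z)$ converges locally uniformly on $Z_p$, and $(\delta^*)^n\omega\to0$. Hence $\omega$ is the differential of the sum of the series.
\end{proof}

\section{Line bundles of nonzero degree}\label{bundles}

\begin{proof}[Proof of Theorem \ref{det}(a)]
By Proposition \ref{proj} for the left projection in (\ref{flag}), $H^q(\Gr_p,\Lambda)\simeq H^q(Y,\Lambda)$. A projective line in a fiber of the right projection is mapped isomorphically onto a line of $\Gr_p$. So by the last claim of Proposition \ref{proj}, over a small convex chart of $\Gr_p'$ we have $\Lambda\simeq\cl^{k}$, where $k=-\deg\Lambda>0$. By the same proposition, all direct images of $\Lambda$ on $\Gr_p'$ vanish.
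\end{proof}

For part (b) we reduce the question to one about quadratic forms. Regard the sections of $\co(1)$ as meromorphic functions with poles bounded by $\Theta$. Twisting (\ref{rel}) by $\mu^*\co(1)$ gives a resolution of $\mu^{-1}\co(1)$. So by (\ref{pull}) a closed $\omega\in\fA_2^1$ defines a class in $H^1(\Gr_2,\co(1))$. This class vanishes exactly when $\omega=d_\mu\varphi$ for a global section $\varphi$ of $\mu^*\co(1)$.

\begin{lem}\label{rank1}
Let $\omega:Z_2\to Z_1^*$ be bounded and linear, with $\omega(w)(w')=\omega(w')(w)$ for $w,w'\in Z_1$, so that $d\omega=0$. If the class of $\omega$ in $H^1(\Gr_2,\co(1))$ vanishes, then there is a bounded symmetric bilinear form $g$ on $Z_2$ such that $g(w,w)=\omega(w)(w)$ for all $w$ of rank one.
\end{lem}
\begin{proof}
Let $\omega=d_\mu\varphi$. If $W$ is the graph of $y\in Z_1$, then $\mu(W,z)$ is the graph of $y+z$, which is not in $\Theta$. So $\varphi$ restricts to an entire function $\varphi(y,z)$ on $Z_1\times Z_2$. Integrating along the vertical path $t\mapsto((1-t)w,tw)$ gives
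$$\varphi(0,w)-\varphi(w,0)=\tfrac12\omega(w)(w),\qquad w\in Z_1.$$
Let $w$ have rank one. The graphs of $tw$, $t\in\bc$, form a line with one point removed, and $\co(1)$ has degree one on that line. Hence $\varphi(tw,0)$ is a polynomial in $t$ of degree at most one. Comparing coefficients of $t^2$, we see that the second derivative of $\varphi(0,\cdot)$ at $0\in Z_2$ can serve as $g$.
\end{proof}

To find an $\omega$ for which no such $g$ exists, we use some matrix theory. Let $A,B$ be finite dimensional Hilbert spaces with fixed orthonormal bases. The partial transpose of an operator $T$ on $A\otimes B$ is defined by $T^\Gamma_{ij,kl}=T_{il,kj}$. A \emph{state} is a positive operator of trace one. For Hermitian $T$ let
$$h(T)=\max\{\langle T(u\otimes v),u\otimes v\rangle:\|u\|=\|v\|=1\}.$$
By \cite{ho} there is a state $\rho_0$ on $\bc^3\otimes\bc^3$ with $\rho_0^\Gamma\ge0$ which is entangled, that is, not a convex combination of tensor products of states. The next lemma is a form of a theorem of Beigi and Shor \cite{bs}. We include a proof.

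\begin{lem}\label{ppt}
For every $\epsilon>0$ there are $A$, $B$, a state $\rho$ on $A\otimes B$ with $\rho^\Gamma\ge0$, and an operator $0\le T\le1$, such that $\tr(T\rho)\ge1/2$ and $h(T)\le\epsilon$.
\end{lem}
\begin{proof}
By convex separation there is a Hermitian $K$ with $\tr(K\rho_0)=1$ and $h(K)\le0$. Choose finitely many positive operators $a_i$ on $\bc^3$ that add up to $1$ and span the Hermitian operators. Write $K=\sum k_{ij}\,a_i\otimes a_j$ with real $k_{ij}$. The operator
$$L=\sum e^{tk_{ij}}a_i\otimes a_j=1+tK+O(t^2)$$
satisfies $h(L)\le e^{t/4}$ for some small $t>0$, which we fix.

If $L'\ge0$ acts on $A'\otimes B'$, then $h(L\otimes L')\le h(L)h(L')$. Indeed, let $u\in\bc^3\otimes A'$ and $v\in\bc^3\otimes B'$ be unit vectors. Let $\alpha_i,\beta_j\ge0$ be the partial traces over $\bc^3$ of $(a_i\otimes1)uu^*$ and $(a_j\otimes1)vv^*$. Then
\begin{align*}
\langle(L\otimes L')(u\otimes v),u\otimes v\rangle
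&=\sum e^{tk_{ij}}\tr\big(L'(\alpha_i\otimes\beta_j)\big)\\
&\le h(L')\sum e^{tk_{ij}}\tr\alpha_i\,\tr\beta_j.
\end{align*}
The last sum is the trace of $L$ against a tensor product of states, so it is at most $h(L)$.

Now take $A=B=(\bc^3)^{\otimes m}$ and $\rho=\rho_0^{\otimes m}$. Let $T$ be the sum of the operators $\bigotimes_{s=1}^m(a_{i_s}\otimes a_{j_s})$ over all sequences with $\sum_sk_{i_sj_s}\ge m/2$. Then $0\le T\le1$ and $T\le e^{-tm/2}L^{\otimes m}$, so $h(T)\le e^{-tm/4}$. The numbers $\tr((a_i\otimes a_j)\rho_0)$ form a probability distribution under which $k_{ij}$ has mean $1$. By the law of large numbers, $\tr(T\rho)\to1$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}(b)]
Let $A_n,B_n,\rho_n,T_n$ be given by Lemma \ref{ppt} with $\epsilon=n^{-6}$. Since $T_n^2\le T_n$, we have $\|T_n(u\otimes v)\|\le n^{-3}\|u\|\|v\|$. Hence
\begin{equation}\label{bound}
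\|T_nx\|_2\le n^{-3}\|x\|_1,\qquad x\in A_n\otimes B_n.
\end{equation}
Identify $Z_2$ with the Hilbert tensor product $H_-\otimes H_+^*$. Embed the spaces $A_n\oplus A_n^*$ as mutually orthogonal subspaces of $H_-$, and the spaces $B_n\oplus B_n^*$ likewise in $H_+^*$. For $z\in Z_2$ let $z_n$ and $z_n'$ be its components in $A_n\otimes B_n$ and $A_n^*\otimes B_n^*$. Write $(\,\cdot\,,\cdot\,)$ for the bilinear pairing of these dual spaces. For a bounded sequence $c=(c_n)$ set
$$\omega_c(z)(w)=\sum_n n\,c_n\big((z_n',T_nw_n)+(w_n',T_nz_n)\big).$$
By (\ref{bound}) and the self-adjointness of $T_n$, the $n$-th term has modulus at most $2n^{-2}|c_n|\,\|z\|_2\|w\|_1$. So $\omega_c:Z_2\to Z_1^*$ is bounded, and it is clearly symmetric.

Suppose that its class in $H^1(\Gr_2,\co(1))$ vanishes, and let $g$ be as in Lemma \ref{rank1}. Insert $w=(u+u')\otimes(v+v')$, where $u\in A_n$, $u'\in A_n^*$, $v\in B_n$, $v'\in B_n^*$. Comparing the terms that are linear in each of the four vectors, we get
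$$n\,c_n\,\big(u'\otimes v',T_n(u\otimes v)\big)=g(u\otimes v,u'\otimes v')+g(u\otimes v',u'\otimes v).$$
This says that $nc_nT_n=T'+(T'')^\Gamma$, where the operators $T',T''$ on $A_n\otimes B_n$ have norm at most $\|g\|$. Both $\rho_n$ and $\rho_n^\Gamma$ are states, so
$$\tfrac12n|c_n|\le|\tr(nc_nT_n\rho_n)|=|\tr(T'\rho_n)+\tr(T''\rho_n^\Gamma)|\le2\|g\|.$$
Thus $c_n\to0$. The linear map $\ell^\infty\to H^1(\Gr_2,\Det^*)$, $c\mapsto[\omega_c]$, therefore has its kernel inside $c_0$, and its range is infinite dimensional.
\end{proof}

\end{document}
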